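# Twisted vector bundles of infinite rank on stacks and non-separated spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Jong, Lieblich and Shin asked which $\mathbf G_m$-gerbes carry a twisted vector bundle of countable rank, and showed that all gerbes over an algebraic space with the resolution property do. We prove this for every algebraic stack with affine diagonal and a countable affine atlas, and for every regular Noetherian algebraic space, separated or not. We also determine exactly which classes occur on $\mathbf Q$-factorial schemes and on normal surfaces. Three examples mark the limits of these results. One is a normal fourfold on which the classes that occur form the submonoid $\mathbf N$ of $\mathrm H^2_{\text{ét}}(X,\mathbf G_m)=\mathbf Z$.

## 1. Introduction

An Azumaya algebra on a scheme $X$ has a class in $\mathrm H^2_{\text{ét}}(X,\mathbf G_m)$, and Grothendieck asked whether every torsion class arises in this way. Equivalently, one asks whether the corresponding $\mathbf G_m$-gerbe carries a twisted vector bundle of finite positive rank. Gabber proved that it does when $X$ has an ample line bundle [dJ].

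De Jong, Lieblich and Shin [dJLS] allow countable rank, so that non-torsion classes can also appear. The classes obtained form a submonoid
$$\operatorname{LPBr}(X)\subseteq \mathrm H^2_{\text{ét}}(X,\mathbf G_m).$$
Their main theorem [dJLS, 1.0.1] gives equality for algebraic spaces with the resolution property or an ample family of line bundles, for separated surfaces, and for certain free quotients of these. They ask for which $X$ equality holds, and whether $\operatorname{LPBr}(X)$ can fail to be a group [dJLS, 2.2.8, 2.2.7].

Call an algebraic stack *Lindelöf* if it is a countable union of quasi-compact open substacks. Our main theorem is the following.

**Theorem 1.0.1.** *Let $X$ be a Lindelöf algebraic stack. Then $\operatorname{LPBr}(X)=\mathrm H^2_{\text{ét}}(X,\mathbf G_m)$ in each of the following cases.*

- (i) *$X$ has affine diagonal.*
- (ii) *$X$ is a regular Deligne–Mumford stack whose diagonal is quasi-compact and separated, for example any regular Noetherian algebraic space.*
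- (iii) *$X$ is a locally Noetherian scheme whose strictly henselian local rings are factorial.*

The spaces of [dJLS, 1.0.1] admit affine fppf covers by affine schemes [dJLS, 3.1.9], so they fall under (i). So do the pinched varieties of [dJLS, 1.0.5] and all quasi-compact separated algebraic spaces. Case (i) also allows positive-dimensional stabilizers in any characteristic. In cases (ii) and (iii) the diagonal need not be affine. Such an $X$ then has no affine-pure cover by an affine scheme, which is what the method of [dJLS] requires.

On singular non-separated schemes equality can fail [dJLS, 3.2.11]. For a large class of them we compute $\operatorname{LPBr}(X)$.

**Theorem 1.0.2.** *Let $X$ be a normal Noetherian scheme. Assume that its local rings have torsion class groups, or that it is excellent of dimension at most $2$. Then there is a universal morphism $h:X\to X^\natural$ to a scheme with affine diagonal. It is a surjective local isomorphism, and it induces an isomorphism*
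$$h^*:\mathrm H^2_{\text{ét}}(X^\natural,\mathbf G_m)\xrightarrow{\ \sim\ }\operatorname{LPBr}(X).$$

One might hope to extend Theorem 1.0.2 to all normal schemes, to extend case (ii) to all smooth stacks with affine stabilizers, or to remove the Lindelöf condition. All three extensions are false.

**Theorem 1.0.3.** *Over $\mathbf C$ there exist:*

- (a) *a normal integral scheme $X$ of finite type and dimension $4$, with an isomorphism $\mathrm H^2_{\text{ét}}(X,\mathbf G_m)\simeq\mathbf Z$ taking $\operatorname{LPBr}(X)$ to $\mathbf N=\{0,1,2,\dots\}$;*
- (b) *a smooth stack $X$ of finite type with quasi-affine diagonal and a $2$-torsion class outside $\operatorname{LPBr}(X)$;*
- (c) *a separated scheme $X$ with a $2$-torsion class outside $\operatorname{LPBr}(X)$.*

Part (a) answers [dJLS, 2.2.7].

To prove (i), we construct the dual of the desired bundle. It is a tower of surjections between sheaves of finite type, each of which factors locally through a free module. For the other positive results, we replace each term of a groupoid presenting $X$ by the spectrum of its ring of functions. When the result is again a smooth groupoid, it presents a stack $X^\natural$ to which (i) applies. For regular $X$, smoothness follows from a strong form of purity of the branch locus. This is proved in [SP, 0ECD] over a field and in Zelich's preprint [Ze] in general. We use [Ze] only for (ii) in mixed characteristic.

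Several ingredients come from earlier work. The duality between projective modules and towers belongs to the theory of Mittag-Leffler modules of Raynaud–Gruson [RG]; see also Drinfeld [Dr]. The fiber product in Lemma 3.1.2 is borrowed from the construction of flat resolutions in [EP, Lemma A.1]. Twisted coherent sheaves with full support were used by Heinloth–Schröer [HS] in their work on the bigger Brauer group. The stack $X^\natural$ is a groupoid version of the affine envelope of a group scheme [Ra, VII]. The use of non-separated gluing to obstruct twisted bundles goes back to [EHKV].

**1.0.4** (Outline). Section 2 fixes terminology. Section 3 proves Theorem 1.0.1(i). Section 4 constructs $X^\natural$ and proves the remaining positive results. Section 5 contains the three examples.

## 2. Twisted sheaves and vector bundles of countable rank

### 2.1. Terminology about modules

**2.1.1.** We follow the conventions of [SP] for algebraic stacks. A *vector bundle* is a quasi-coherent module whose pullback to every affine scheme is countably generated and projective. This can be checked on a smooth cover [RG], [SP, 05A9]. A vector bundle has *positive rank* if all its fibers are nonzero; compare [dJLS, 3.1.3]. Sheaves of finite type are understood to be quasi-coherent.

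**Theorem 2.1.2** (Rydh [Ry]). *On a quasi-compact quasi-separated algebraic stack, every quasi-coherent module is the directed union of its submodules of finite type.*

**Lemma 2.1.3** (Eilenberg swindle). *If $\mathcal E$ is a vector bundle of positive rank, then the pullback of $\mathcal E^{\oplus\mathbf N}$ to any affine scheme is isomorphic to $\mathcal O^{\oplus\mathbf N}$.*

*Proof.* Let $P$ be a countably generated projective $A$-module with nonzero fibers. Its trace ideal $\tau$ satisfies $\tau P=P$, so $\tau=A$. Hence each of $Q=P^{\oplus\mathbf N}$ and $F=A^{\oplus\mathbf N}$ is a summand of the other. Since $Q\simeq Q\oplus Q$ and $F\simeq F\oplus F$, we get $Q\simeq Q\oplus F\simeq F$. ∎

### 2.2. Gerbes

**2.2.1.** For an algebraic stack $X$, the group $\mathrm H^2_{\text{ét}}(X,\mathbf G_m)$ is computed on the lisse-étale site and classifies $\mathbf G_m$-gerbes $\mathscr X\to X$. Such a gerbe is an algebraic stack with the same topological space as $X$, and it has affine diagonal if $X$ does. A quasi-coherent module on $\mathscr X$ is functorially the direct sum of its *$n$-twisted* parts, on which the inertial $\mathbf G_m$ acts with weight $n$ [Li, §3.1].

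The class of $\mathscr X$ lies in $\operatorname{LPBr}(X)$ if $\mathscr X$ has a $1$-twisted vector bundle of positive rank. By Lemma 2.1.3 the bundle can be taken locally free. On an algebraic space, each such class therefore comes from an Azumaya algebra of infinite rank [dJLS, 2.3.4].

**2.2.2.** Given a smooth cover $\{U_i\to X\}$ by schemes, write $U_{ij}=U_i\times_XU_j$, and similarly for more indices. A gerbe trivialized on each $U_i$ amounts to line bundles $\mathcal L_{ij}$ on $U_{ij}$ with isomorphisms
$$\mu_{ijk}:\mathcal L_{ij}\otimes\mathcal L_{jk}\to\mathcal L_{ik}$$
on $U_{ijk}$ that are associative on $U_{ijkl}$. A $1$-twisted sheaf is then a family of sheaves $\mathcal E_i$ on $U_i$ with isomorphisms $\mathcal L_{ij}\otimes\mathcal E_j\simeq\mathcal E_i$ on $U_{ij}$, compatible with $\mu$.

## 3. Constructing vector bundles from towers

### 3.1. Towers of surjections

The first lemma is a form of the Raynaud–Gruson criterion for projectivity.

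**Lemma 3.1.1.** *Let $\cdots\to M_2\to M_1\to M_0$ be surjections of $A$-modules, each factoring through a finite free module. Then $P=\varinjlim\operatorname{Hom}_A(M_n,A)$ is countably generated and projective. For every $A$-module $N$, the natural map*
$$P\otimes_AN\to\varinjlim\operatorname{Hom}_A(M_n,N)$$
*is an isomorphism.*

*Proof.* Choose factorizations $M_{n+1}\to F_n\to M_n$ with $F_n$ finite free. The towers $(M_n)$ and $(F_n)$ are interleaved, so either can be used to compute limits and colimits. This gives $P=\varinjlim F_n^\vee$, the countable generation, and the displayed isomorphism. It also gives
$$\operatorname{Hom}(P,N)=\varprojlim (F_n\otimes N)=\varprojlim (M_n\otimes N).$$

Let $N\to N'$ be a surjection with kernel $K$. The kernel $K_n$ of $M_n\otimes N\to M_n\otimes N'$ is the image of $M_n\otimes K$. Hence the maps $K_{n+1}\to K_n$ are surjective, and $\varprojlim^1K_n=0$. So $\operatorname{Hom}(P,N)\to\operatorname{Hom}(P,N')$ is surjective. ∎

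**Lemma 3.1.2.** *Let $Y$ be an algebraic stack with affine diagonal, and let $p:U\to Y$ be a smooth surjection from an affine scheme. For every sheaf $\mathcal M$ of finite type on $Y$, there is a surjection $\mathcal M'\to\mathcal M$, with $\mathcal M'$ of finite type, whose pullback to $U$ factors through a finite free module.*

*Proof.* Choose a surjection $\mathcal F\to p^*\mathcal M$ with $\mathcal F$ finite free. Since $p$ is affine, $p_*\mathcal F\to p_*p^*\mathcal M$ is surjective. Thus
$$\mathcal M''=\mathcal M\times_{p_*p^*\mathcal M}p_*\mathcal F$$
surjects onto $\mathcal M$. By adjunction, $p^*\mathcal M''\to p^*\mathcal M$ factors through $\mathcal F$. By Theorem 2.1.2, some subsheaf $\mathcal M'\subseteq\mathcal M''$ of finite type still surjects onto $\mathcal M$. ∎

**3.1.3.** Let $Y$ be a Lindelöf algebraic stack with affine diagonal. Choose a smooth cover $\{V_n\to Y\}_{n\ge0}$ by affine schemes. Put $U_n=V_0\sqcup\dots\sqcup V_n$, let $Y_n\subseteq Y$ be its open image, and let $p_n:U_n\to Y_n$ be the induced cover.

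**Proposition 3.1.4.** *In the situation of 3.1.3, let $\mathcal G_n$ be a sheaf of finite type on $Y_n$ for each $n$. There is a vector bundle $\mathcal E$ on $Y$ such that, for every $n$ and every geometric point $y$ of $Y_n$, the representation $(y^*\mathcal G_n)^\vee$ of the stabilizer of $y$ embeds in $y^*\mathcal E$.*

*If $Y$ is a $\mathbf G_m$-gerbe and the $\mathcal G_n$ are $(-1)$-twisted, then $\mathcal E$ can be taken $1$-twisted.*

*Proof.* We construct sheaves $\mathcal M_n$ of finite type on $Y_n$, starting from $\mathcal M_0=\mathcal G_0$. Given $\mathcal M_n$, apply Lemma 3.1.2 to $p_n$ to get $\mathcal M_n'\to\mathcal M_n$. The inclusion $j:Y_n\to Y_{n+1}$ is quasi-compact. By Theorem 2.1.2, $j_*\mathcal M_n'$ has a subsheaf $\mathcal N$ of finite type with $\mathcal N|_{Y_n}=\mathcal M_n'$. Set $\mathcal M_{n+1}=\mathcal N\oplus\mathcal G_{n+1}$, with the surjection
$$\mathcal M_{n+1}|_{Y_n}\to\mathcal M_n'\to\mathcal M_n.$$
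In the twisted case, replace $\mathcal M_n'$ and $\mathcal N$ by their $(-1)$-twisted parts.

For $m\ge n$ we have $U_n\subseteq U_m$. The pullback of the tower $(\mathcal M_m)_{m\ge n}$ to $U_n$ therefore satisfies the hypotheses of Lemma 3.1.1. For an affine scheme $T$ and a morphism $T\to Y$ that factors through some $U_n$, set
$$\mathcal E(T)=\varinjlim_{m\gg0}\operatorname{Hom}(\mathcal M_m|_T,\mathcal O_T).$$
This module is functorial in $T\to Y$ and does not involve the choice of factorization. By Lemma 3.1.1 it is countably generated and projective, and it commutes with base change in $T$. These morphisms $T\to Y$ form a covering sieve, so the modules descend to a vector bundle $\mathcal E$. In the twisted case $\mathcal E$ has weight $1$.

A geometric point $y$ of $Y_n$ lifts to $U_n$. Hence $y^*\mathcal E=\varinjlim(y^*\mathcal M_m)^\vee$, and the transition maps are injective. Since $\mathcal G_n$ is a summand of $\mathcal M_n$, this gives the required embedding. ∎

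### 3.2. The case of affine diagonal

**3.2.1** (Proof of Theorem 1.0.1(i)). Let $\mathscr X\to X$ be a $\mathbf G_m$-gerbe, and apply 3.1.3 to $Y=\mathscr X$. By Proposition 3.1.4, it suffices to find on each $Y_n$ a $(-1)$-twisted sheaf of finite type with nonzero fibers.

Write $p:U\to Y_n$ for $p_n$, and let $\mathcal A$ be the $(-1)$-twisted part of $p_*\mathcal O_U$. The scheme $U\times_{\mathscr X}U$ is a $\mathbf G_m$-torsor over the affine scheme $R=U\times_XU$. By base change, $p^*\mathcal A$ is one weight space of the ring of functions on this torsor. So it is $\Gamma(R,\mathcal L)$ for a line bundle $\mathcal L$ on $R$, viewed as a module on $U$ through a projection $R\to U$.

Choose finitely many sections generating $\mathcal L$. By Theorem 2.1.2, there is a subsheaf $\mathcal G_n\subseteq\mathcal A$ of finite type such that $p^*\mathcal G_n$ contains them. For $u\in U$ the fiber $R_u$ is nonempty, so the map
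$$p^*\mathcal G_n\otimes\kappa(u)\to\Gamma(R_u,\mathcal L|_{R_u})$$
is nonzero. Thus all fibers of $\mathcal G_n$ are nonzero. ∎

The same construction handles arbitrary stabilizers.

**Corollary 3.2.2.** *Every Lindelöf algebraic stack $Y$ with affine diagonal has a vector bundle on whose geometric fibers the stabilizer group schemes act faithfully.*

*Proof.* Choose $\mathcal G_n\subseteq p_{n*}\mathcal O_{U_n}$ of finite type generating it as an algebra. For a geometric point $y$ of $Y_n$, the nonempty scheme $U_n\times_Yy$ embeds equivariantly in the affine space $(y^*\mathcal G_n)^\vee$. The stabilizer of $y$ acts freely on $U_n\times_Yy$, because $U_n$ is a scheme. Now apply Proposition 3.1.4. ∎

## 4. Making the diagonal affine

### 4.1. The stack $X^\natural$ and its gerbes

**4.1.1.** For a quasi-compact quasi-separated algebraic space $T$, put $T^{\mathrm{aff}}=\operatorname{Spec}\Gamma(T,\mathcal O_T)$. We use two facts.

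1. If $T$ lies over a ring $A$ and $M$ is a flat $A$-module, then $\Gamma(T,\mathcal O_T\otimes_AM)=\Gamma(T,\mathcal O_T)\otimes_AM$. In particular, $T^{\mathrm{aff}}$ commutes with flat base change in $A$.
2. If $Y$ is a stack with affine diagonal, then $Y(T^{\mathrm{aff}})\to Y(T)$ is fully faithful. This is because the scheme of isomorphisms between two objects of $Y(T^{\mathrm{aff}})$ is affine.

**Definition 4.1.2.** Let $X$ be a quasi-separated algebraic stack. A smooth cover $\{U_i\to X\}$ by affine schemes is *good* if $U_{ij}^{\mathrm{aff}}\to U_i$ is smooth for all $i,j$.

For smooth morphisms $V\to U_i$ and $V'\to U_j$ of affine schemes, 4.1.1(1) gives
$$(V\times_XV')^{\mathrm{aff}}=V\times_{U_i}U_{ij}^{\mathrm{aff}}\times_{U_j}V'.\tag{4.1.2.1}$$
A good cover therefore stays good when it is refined by smooth morphisms from affine schemes. In particular, it can be refined so as to trivialize any given gerbe.

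**Proposition 4.1.3.** *Suppose that $X$ has a good cover. Then $\coprod U_{ij}^{\mathrm{aff}}\rightrightarrows\coprod U_i$ is a smooth groupoid, and its quotient stack $X^\natural$ has affine diagonal. The natural surjection $h:X\to X^\natural$ induces an equivalence*
$$\operatorname{Hom}(X^\natural,Y)\to\operatorname{Hom}(X,Y)$$
*for every algebraic stack $Y$ with affine diagonal. In particular, $X^\natural$ does not depend on the cover.*

*Proof.* Write $U_j=\operatorname{Spec}A_j$. We have $U_{ijk}=U_{ij}\times_{U_j}U_{jk}$, and $U_{jk}$ is flat over $U_j$. So the direct image of $\mathcal O_{U_{ijk}}$ on $U_{jk}$ is $\Gamma(U_{ij},\mathcal O)\otimes_{A_j}\mathcal O_{U_{jk}}$. The first factor is flat over $A_j$ by hypothesis. Taking sections and using 4.1.1(1), we get
$$U_{ijk}^{\mathrm{aff}}=U_{ij}^{\mathrm{aff}}\times_{U_j}U_{jk}^{\mathrm{aff}}.$$
The same argument applies to four indices. Hence the functor $(-)^{\mathrm{aff}}$ carries the groupoid presenting $X$ to a groupoid, which is smooth by hypothesis. Its quotient is algebraic, and it has affine diagonal because each $U_{ij}^{\mathrm{aff}}\to U_i\times U_j$ is affine.

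A morphism $X\to Y$ consists of objects of $Y(U_i)$ and isomorphisms over $U_{ij}$ satisfying the cocycle condition over $U_{ijk}$. By 4.1.1(2), these data and the isomorphisms between them are unchanged if we use $U_{ij}^{\mathrm{aff}}$ and $U_{ijk}^{\mathrm{aff}}$ instead. ∎

**Theorem 4.1.4.** *Let $X$ be a quasi-separated Lindelöf algebraic stack with a good cover. Then $h^*$ maps $\mathrm H^2_{\text{ét}}(X^\natural,\mathbf G_m)$ isomorphically onto $\operatorname{LPBr}(X)$. If a class $\alpha$ is given by $(\mathcal L_{ij},\mu_{ijk})$ on a good cover, the following are equivalent.*

- (a) *$\alpha\in\operatorname{LPBr}(X)$.*
- (b) *Each $\mathcal L_{ij}$ is the pullback of a line bundle on $U_{ij}^{\mathrm{aff}}$.*
- (c) *$\alpha$ lies in the image of $h^*$.*

*Proof.* (a)⇒(b): By Lemma 2.1.3 there is a twisted bundle with $\mathcal E_i\simeq\mathcal O^{\oplus\mathbf N}$ for all $i$. Then $\mathcal L_{ij}^{\oplus\mathbf N}\simeq\mathcal O^{\oplus\mathbf N}$ on $U_{ij}$. As $U_{ij}$ is quasi-compact, $\mathcal L_{ij}$ is a summand of a finite free module. It is thus the image of an idempotent matrix over $\Gamma(U_{ij},\mathcal O)$. This matrix defines a finite locally free module on $U_{ij}^{\mathrm{aff}}$. That module has rank one, because the image of $U_{ij}$ meets every nonempty open and closed subset.

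(b)⇒(c): Apply 4.1.1(2) with $Y=B\mathbf G_m$. The isomorphisms $\mu_{ijk}$ descend uniquely to $U_{ijk}^{\mathrm{aff}}$ and remain associative. They define a gerbe on $X^\natural$ whose class pulls back to $\alpha$.

(c)⇒(a): The stack $X^\natural$ is Lindelöf since $h$ is surjective. Apply Theorem 1.0.1(i) to it and pull back.

It remains to prove that $h^*$ is injective. Let $\mathscr Y\to X^\natural$ be a gerbe that becomes trivial on $X$, so that $h$ lifts to a morphism $X\to\mathscr Y$. Since $\mathscr Y$ has affine diagonal, the lift factors through a morphism $X^\natural\to\mathscr Y$. By Proposition 4.1.3 with $Y=X^\natural$, this morphism is a section. So $\mathscr Y$ is trivial. ∎

### 4.2. Existence of good covers

**Lemma 4.2.1.** *Let $U$ be an affine scheme satisfying the hypotheses of Theorem 1.0.2, and let $R\subseteq U$ be open. Then $R^{\mathrm{aff}}\to U$ is an open immersion, and $R^{\mathrm{aff}}\setminus R$ has codimension at least $2$.*

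*Proof.* We may assume that $U$ is integral and $R$ is nonempty. Let $D$ be the union of the codimension one components of $U\setminus R$. By normality, $R$ and $U\setminus D$ have the same functions. So it suffices to show that $U\setminus D$ is affine, and this can be checked over the local rings of $U$.

If their class groups are torsion, $D$ is locally the support of a principal divisor. In the other case, the complement of a curve in the spectrum of an excellent normal local ring of dimension $2$ is affine, by Hartshorne–Lichtenbaum vanishing [SP, 0EB7]. ∎

**Theorem 4.2.2** ([SP, 0ECD] over a field; [Ze, Theorem 1.5] in general). *Let $N\to U$ be a morphism of finite type between locally Noetherian schemes, with $N$ normal and $U$ excellent and regular. Let $V\subseteq N$ be the largest open subscheme that is étale over $U$. Then $V\to N$ is affine.*

The consequence we need holds without excellence.

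**Lemma 4.2.3.** *Let $U$ be a regular Noetherian affine scheme, and let $R\to U$ be an étale, separated, quasi-compact morphism of algebraic spaces. Then $R^{\mathrm{aff}}\to U$ is étale, and $R\to R^{\mathrm{aff}}$ is an open immersion whose complement has codimension at least $2$.*

*Proof.* Let $N$ be the normalization of $U$ in $R$. It is finite over $U$, since the extensions of function fields are separable. By Zariski's main theorem, $R$ is an open subscheme of the étale locus $V\subseteq N$. If $V$ is affine, we conclude by applying Lemma 4.2.1 to $R\subseteq V$. By Theorem 4.2.2, this settles the case where $U$ is excellent.

In general $V$ is quasi-affine, so it is a dense open subscheme of $V^{\mathrm{aff}}$. The inclusion $V\to N$ extends to $g:V^{\mathrm{aff}}\to N$. We claim that $g$ lands in $V$. Granting this, $V\to V^{\mathrm{aff}}$ is a section of a separated morphism. It is then closed as well as dense, so $V=V^{\mathrm{aff}}$.

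Let $z\in V^{\mathrm{aff}}$ lie over $u\in U$. Let $U'$ be the spectrum of the completion of $\mathcal O_{U,u}^{\mathrm{sh}}$, and denote base change to $U'$ by a prime. The scheme $U'$ is excellent, regular and flat over $U$. By the excellent case, $(V^{\mathrm{aff}})'=(V')^{\mathrm{aff}}$ is étale over $U'$, and $V'$ has complement of codimension at least $2$ in it.

Since $U'$ is strictly henselian, there is a section $s:U'\to(V^{\mathrm{aff}})'$ whose closed point lies over $z$. The open set $\Omega=s^{-1}(V')$ has complement of codimension at least $2$ in $U'$. Over $\Omega$, the section $g's$ of $N'\to U'$ lies in the étale locus, so it is an open and closed immersion.

The finite $\mathcal O(U)$-module $\mathcal O(N)$ is reflexive by normality. Hence $\mathcal O(N')$ is reflexive over $\mathcal O(U')$, and it equals its module of sections over $\Omega$. The product decomposition given by $g's$ over $\Omega$ therefore extends over $U'$, and $N'\to U'$ is étale along all of $g's$. The étale locus commutes with flat base change, so $g(z)\in V$. ∎

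### 4.3. Proofs of the remaining positive results

**4.3.1** (Proof of Theorem 1.0.2). Take a finite affine open cover of $X$. By Lemma 4.2.1, each $U_{ij}^{\mathrm{aff}}$ is an open subscheme of both $U_i$ and $U_j$. So the cover is good, and $X^\natural$ is the scheme obtained by gluing the $U_i$ along these larger open subschemes. Apply Proposition 4.1.3 and Theorem 4.1.4. ∎

**4.3.2** (Proof of Theorem 1.0.1(ii) and (iii)). Fix a gerbe on $X$.

In case (ii), take an étale cover by affine schemes that trivializes it. Each $U_{ij}\to U_i$ is étale, separated and quasi-compact, so Lemma 4.2.3 applies.

In case (iii), every étale $X$-scheme is locally factorial. Apply Lemma 4.2.1 to an affine open cover. Then refine the cover by étale morphisms from affine schemes so as to trivialize the gerbe, and use (4.1.2.1).

In both cases the cover is good, and $U_{ij}$ is open in the locally factorial Noetherian scheme $U_{ij}^{\mathrm{aff}}$. Every line bundle on $U_{ij}$ thus extends to $U_{ij}^{\mathrm{aff}}$. This is condition (b) of Theorem 4.1.4. ∎

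For normal surfaces we obtain a complete answer to [dJLS, 2.2.8].

**Corollary 4.3.3.** *Let $X$ be a normal two-dimensional scheme of finite type over an algebraically closed field. Let $Z\subset X$ consist of all but one of the points in each fiber of $h$. Then $Z$ is a finite set of closed points, and*
$$\mathrm H^2_{\text{ét}}(X,\mathbf G_m)\simeq\operatorname{LPBr}(X)\oplus\bigoplus_{z\in Z}\operatorname{Cl}(\mathcal O^h_{X,z}).$$
*Thus $\operatorname{LPBr}(X)=\mathrm H^2_{\text{ét}}(X,\mathbf G_m)$ if and only if $\mathcal O^h_{X,z}$ is factorial for all $z\in Z$.*

*Proof.* The sets $U_{ij}^{\mathrm{aff}}\setminus U_{ij}$ in 4.3.1 are finite sets of closed points of codimension $2$, so the same is true of $Z$. The map $X\setminus Z\to X^\natural$ is an isomorphism. Hence $h^*$ splits the restriction to $X\setminus Z$ in every cohomological degree, and $\mathrm H^2_Z(X,\mathbf G_m)$ is a complement to $\operatorname{LPBr}(X)$. By excision, $\mathrm H^2_z(X,\mathbf G_m)$ is the Picard group of the punctured spectrum of $\mathcal O^h_{X,z}$, which is $\operatorname{Cl}(\mathcal O^h_{X,z})$. ∎

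## 5. Gerbes without twisted vector bundles

We work over $\mathbf C$ throughout this section.

### 5.1. A fourfold for which LPBr is not a group

The example rests on an asymmetry. In countable rank, the trivial bundle on $\mathbf P^1$ can specialize to $\mathcal O(1)^{\oplus\mathbf N}$ but not to $\mathcal O(-1)^{\oplus\mathbf N}$.

**5.1.1.** Consider the smooth surface
$$S=\{xv=tyu\}\subset\mathbf P^1_{[x:y]}\times\mathbf P^1_{[u:v]}\times\mathbf A^1_t,$$
and let $\mathcal O(1)$ be pulled back from the first factor. It is covered by three open subschemes.

- $S_0=\{t\ne0\}$ is $\mathbf P^1\times\mathbf G_m$. Put $C_0=\{t=1\}$.
- $S_1=\{u\ne0\}$ is the blow-up at the origin of the plane with coordinates $t$ and $w=v/u$. Its exceptional curve is $C_1=\{t=v=0\}$, and $\mathcal O(1)|_{S_1}\simeq\mathcal O(-C_1)$.
- $S_2=\{y\ne0\}$ is the blow-up at the origin of the plane with coordinates $t$ and $x/y$. Its exceptional curve is $C_2=\{t=x=0\}$.

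The degree $d_i$ on $C_i$ identifies $\operatorname{Pic}(S_i)$ with $\mathbf Z$. The fiber over $t=0$ is $C_1+C_2$, so every line bundle on $S$ has $d_0=d_1+d_2$. The two projective factors give line bundles of degrees $(1,1,0)$ and $(1,0,1)$. Therefore
$$\operatorname{coker}\Big(\operatorname{Pic}(S)\to\bigoplus_i\operatorname{Pic}(S_i)\Big)\simeq\mathbf Z,\tag{5.1.1.1}$$
with generator $(\mathcal O,\mathcal O(1),\mathcal O)$.

**Proposition 5.1.2.** *Let $n\in\mathbf Z$. There is a nonzero vector bundle $\mathcal E$ on $S$ such that $\mathcal E|_{S_0}$, $\mathcal E(-n)|_{S_1}$ and $\mathcal E|_{S_2}$ are free if and only if $n\ge0$.*

*Proof.* *5.1.2.1 (Necessity).* Let $s$ be a basis element of $\mathcal E|_{S_0}$. For $i=1,2$, the stalk of $\mathcal E$ at the generic point of $C_i$ is free over a discrete valuation ring, so $s$ has a well-defined order $a_i\in\mathbf Z$ there. Put $D=a_1C_1+a_2C_2$.

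In any local basis, $s$ has finitely many nonzero coordinates. So, by normality, $s$ extends to a map $\mathcal O(D)\to\mathcal E$, and this map is nonzero on both $C_1$ and $C_2$. It follows that $D\cdot C_1\le n$ and $D\cdot C_2\le0$. Since $D\cdot(C_1+C_2)=0$, we get $n\ge0$.

*5.1.2.2 (The construction).* For the converse it suffices, by taking tensor powers, to treat $n=1$. View $\mathcal O(-1)$ as the subbundle of $\mathcal O^2=\mathcal Oe_1\oplus\mathcal Oe_2$ spanned by $(x,y)$. For $m\ge1$, set
$$\mathcal V_m=\mathcal O^2+t^{-m}\mathcal O(-1)\subset\mathcal O^2[1/t].$$
There is an exact sequence
$$0\to\mathcal O(-1)\xrightarrow{\,t^{-m}(x,y)\,}\mathcal V_m\xrightarrow{\,q\,}\mathcal O(1)\to0,\qquad q(f_1,f_2)=yf_1-xf_2,\tag{$*$}$$
whose class is $t^m$ times that of the Euler sequence. Define
$$\varphi_m:\mathcal V_m\to\mathcal V_{m+1}\oplus\mathcal V_1^{\oplus4},\qquad f=(f_1,f_2)\mapsto\big(f,\ (t^mf_ae_b)_{a,b\in\{1,2\}}\big).$$
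Compose the five components of $\varphi_m$ with $q$. We obtain $q$ itself and four maps whose restrictions to $\mathcal O(-1)$ are $xy$, $-x^2$, $y^2$ and $-xy$. Consequently:

1. $\varphi_m$ is injective on every fiber;
2. these five maps span $\operatorname{Hom}(\mathcal V_m|_{C_1},\mathcal O_{C_1}(1))$.

Put $\mathcal E_0=\mathcal V_1$. Obtain $\mathcal E_i\to\mathcal E_{i+1}$ by applying the appropriate $\varphi_m$ to each of the $5^i$ summands of $\mathcal E_i$. By (1), these maps are split injective on every affine open. So $\mathcal E_\infty=\varinjlim\mathcal E_i$ is a vector bundle of positive rank.

We show that $\mathcal E_\infty|_{S_0}$, $\mathcal E_\infty(-1)|_{S_1}$ and $\mathcal E_\infty|_{S_2}$ are pulled back from vector bundles of positive rank on affine schemes. By Lemma 2.1.3, $\mathcal E=\mathcal E_\infty^{\oplus\mathbf N}$ is then the required bundle.

*5.1.2.3 (The charts $S_0$ and $S_2$).* On $S_0$ each $\mathcal E_i$ is trivial, and the transition maps are fiberwise injective matrices over $\mathbf C[t^{\pm1}]$. So $\mathcal E_\infty|_{S_0}$ comes from $\mathbf G_m$. The whole construction is pulled back from $\mathbf P^1_{[x:y]}\times\mathbf A^1$, and $S_2$ maps into the affine chart $y\ne0$. This handles $S_2$.

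*5.1.2.4 (The chart $S_1$).* Let $A=\mathbf C[t,w]$ and $\mathfrak m=(t,w)$. The group
$$\mathrm H^1(S_1,\mathcal O(-2))=\bigoplus_{d\ge0}\mathrm H^1(\mathbf P^1,\mathcal O(d-2))$$
is concentrated in degree $d=0$, so it is killed by $t$. Hence $(*)$ splits on $S_1$, and
$$\mathcal F_i:=\mathcal E_i(-1)|_{S_1}\simeq\mathcal O^{\oplus5^i}\oplus\mathcal O(2C_1)^{\oplus5^i}.$$
Let $\mathcal P_i\subset\mathcal F_i$ be the free subsheaf given by the inclusions $\mathcal O\subset\mathcal O(2C_1)$.

The map $\mathcal F_i\to\mathcal F_{i+1}$ is a block matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ over $A$. The entries of $b$ lie in $\Gamma(S_1,\mathcal O(-2C_1))=\mathfrak m^2$. The entries of $d$ lie in $\mathfrak m$. Indeed, the first component of $\varphi_m$ is multiplication by $t$ on the subbundles $\mathcal O(-1)$. The other four components factor through $\mathcal O$, and $\operatorname{Hom}(\mathcal O_{C_1},\mathcal O_{C_1}(-1))=0$.

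In a product of two such matrices, the whole second block column has entries in $\mathfrak m^2$. Thus $\mathcal F_i\to\mathcal F_{i+2}$ factors through $\mathcal P_{i+2}$.

Now put
$$M_i=\operatorname{Hom}(\mathcal F_i,\mathcal O_{S_1})\simeq A^{\oplus5^i}\oplus(\mathfrak m^2)^{\oplus5^i}.$$
The map $M_{i+2}\to M_i$ factors through the finite free module $\operatorname{Hom}(\mathcal P_{i+2},\mathcal O_{S_1})$. The map $M_{i+1}\to M_i$ is surjective away from $\mathfrak m$ by (1). Since $\mathfrak m^2/\mathfrak m^3=\mathrm H^0(C_1,\mathcal O(2))$, we have
$$M_i/\mathfrak mM_i=\operatorname{Hom}(\mathcal E_i|_{C_1},\mathcal O_{C_1}(1)).$$
By (2) and Nakayama's lemma, $M_{i+1}\to M_i$ is surjective at $\mathfrak m$ as well.

Lemma 3.1.1 now shows that
$$P=\varinjlim M_{2i}^\vee=\varinjlim\Gamma(S_1,\mathcal P_{2i})$$
is a countably generated projective $A$-module. Its pullback to $S_1$ is $\varinjlim\mathcal P_{2i}=\mathcal E_\infty(-1)|_{S_1}$. It has positive rank because $S_1\to\operatorname{Spec}A$ is surjective. ∎

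**5.1.3.** Let $\mathcal H$ be the very ample line bundle $\mathcal O(1,1)|_S$. Let $T=\operatorname{Spec}_S\operatorname{Sym}(\mathcal H\oplus\mathcal H)$, and let $W\subset T$ be the complement of the zero section. Write $T_i$ and $W_i$ for the preimages of $S_i$, and put $Y_i=T_i^{\mathrm{aff}}$.

Each $S_i$ is projective over $S_i^{\mathrm{aff}}$, and $Y_i$ is the affine cone over $(S_i\times\mathbf P^1,\mathcal H\boxtimes\mathcal O(1))$. So $Y_i$ is a normal affine variety containing the punctured cone $W_i$ as an open subscheme [EGA II, 8.8]. The morphism $\rho_i:T_i\to Y_i$ is proper, since $T_i$ is closed in some $S_i\times\mathbf A^N$. It is an isomorphism over $W_i$, and on the zero section it is $S_i\to S_i^{\mathrm{aff}}$.

Let $X$ be obtained by gluing each $Y_i$ to $W$ along $W_i$. It is a normal integral fourfold of finite type, and $Y_i\cap Y_j\subset W$ for $i\ne j$.

**Lemma 5.1.4.** *The groups $\mathrm H^2_{\text{ét}}(W,\mathbf G_m)$, $\mathrm H^2_{\text{ét}}(Y_i,\mathbf G_m)$ and $\operatorname{Pic}(Y_i)$ vanish.*

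*Proof.* Each of $W$ and $T_i$ is smooth and contains a dense open subscheme isomorphic to $\mathbf A^3\times\mathbf G_m$. The Brauer group of the latter vanishes, by homotopy invariance and Tsen's theorem. On a regular scheme, restriction to a dense open is injective on $\mathrm H^2_{\text{ét}}(-,\mathbf G_m)$ [Gr]. So this group vanishes for $W$ and $T_i$.

Since $\rho_{i*}\mathbf G_m=\mathbf G_m$, the Leray spectral sequence gives an exact sequence
$$0\to\operatorname{Pic}(Y_i)\to\operatorname{Pic}(T_i)\to\mathrm H^0(Y_i,R^1\rho_{i*}\mathbf G_m)\to\mathrm H^2_{\text{ét}}(Y_i,\mathbf G_m)\to0.$$
The morphism $\rho_i$ is an isomorphism outside a connected closed set $Z_i\subset Y_i$, which is a point for $i=1,2$ and $\mathbf G_m$ for $i=0$.

The reduced fiber $C$ over a closed point $z\in Z_i$ is a $\mathbf P^1$. Its conormal bundle in $T_i$ is a sum of line bundles of nonnegative degree, so the symmetric powers of this bundle have no $\mathrm H^1$. Consider a line bundle on $T_i\times_{Y_i}\operatorname{Spec}\mathcal O^h_{Y_i,z}$ of degree zero on $C$. A generator on $C$ lifts to all thickenings, so the line bundle is trivial by the theorem on formal functions.

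The generator of $\operatorname{Pic}(T_i)=\mathbf Z$ has degree one on each such $C$. It therefore identifies $R^1\rho_{i*}\mathbf G_m$ with the constant sheaf $\mathbf Z$ on $Z_i$. So the middle map of the sequence is bijective. ∎

**5.1.5** (Proof of Theorem 1.0.3(a)). By Lemma 5.1.4, every gerbe on $X$ is obtained by gluing trivial gerbes on $W$ and on the $Y_i$ by means of line bundles $\mathcal L_i$ on $W_i$. Any triple $(\mathcal L_i)$ is allowed, and it gives the trivial gerbe exactly when it comes from $\operatorname{Pic}(W)$.

The zero section of $T$ has codimension $2$, so $\operatorname{Pic}(W)=\operatorname{Pic}(S)$ and $\operatorname{Pic}(W_i)=\operatorname{Pic}(S_i)$. By (5.1.1.1), the group $\mathrm H^2_{\text{ét}}(X,\mathbf G_m)$ is infinite cyclic, generated by the class $\alpha$ of $(\mathcal O,\mathcal O(1),\mathcal O)$.

We fix the sign as follows. A $1$-twisted sheaf for $(\mathcal L_i)$ consists of sheaves $\mathcal E$ on $W$ and $\mathcal E_i$ on $Y_i$, with isomorphisms $\mathcal E|_{W_i}\simeq\mathcal L_i\otimes\mathcal E_i|_{W_i}$. By Lemma 2.1.3, $n\alpha\in\operatorname{LPBr}(X)$ if and only if there is a nonzero vector bundle $\mathcal E$ on $W$ such that $\mathcal E|_{W_0}$, $\mathcal E(-n)|_{W_1}$ and $\mathcal E|_{W_2}$ are free.

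A bundle as in Proposition 5.1.2 pulls back to such an $\mathcal E$. Conversely, given $\mathcal E$ on $W$, push it forward to $T$. This pushforward commutes with direct sums and takes $\mathcal O_W(n)$ to $\mathcal O_T(n)$. Restricting it to the zero section therefore gives a bundle as in Proposition 5.1.2. Hence $n\alpha\in\operatorname{LPBr}(X)$ if and only if $n\ge0$. ∎

### 5.2. A smooth stack with quasi-affine diagonal

We glue a quotient stack to two of its castling transforms, in the sense of Sato–Kimura [SK].

**5.2.1.** In this subsection $\mathcal A,\mathcal A',\mathcal B$ denote rank $2$ bundles with trivialized determinant. Let $\mathscr Y_0$ be the stack of triples $(\mathcal A,\mathcal B,\ \mathcal A\otimes\mathcal B\to\mathcal O^2)$. Let $\mathscr Y_1$ be the stack of triples $(\mathcal A',\mathcal B,\ (\mathcal B^\vee)^{\oplus2}\to\mathcal A')$.

Taking cokernels identifies two open substacks: the part of $\mathscr Y_0$ where $\mathcal A\to(\mathcal B^\vee)^{\oplus2}$ is a subbundle, and the part of $\mathscr Y_1$ where the given map is surjective. Glue $\mathscr Y_1$ to $\mathscr Y_0$ along them. Define $\mathscr Y_2$ and glue it to $\mathscr Y_0$ in the same way, with the roles of $\mathcal A$ and $\mathcal B$ exchanged. Call the result $\mathscr Y$.

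Each $\mathscr Y_i$ has the form $[\mathbf A^8/G]$ with $G=\mathrm{SL}_2\times\mathrm{SL}_2$. The diagonal $\mu_2\subset G$ acts trivially on $\mathbf A^8$ and is respected by the gluings. So $\mathscr Y$ is a $\mu_2$-gerbe over a stack $X$ glued from the three stacks $[\mathbf A^8/(G/\mu_2)]$.

The stack $X$ is smooth and of finite type. Its diagonal is quasi-affine, because it is Noetherian and covered by open substacks with affine diagonal. Let $\alpha\in\mathrm H^2_{\text{ét}}(X,\mathbf G_m)$ be the $2$-torsion class induced by $\mathscr Y$.

**Lemma 5.2.2.** *For every vector bundle $\mathcal E$ on $\mathscr Y$, the group $G$ acts trivially on the fiber $\mathcal E_o$ at the origin $o$ of $\mathscr Y_0$.*

*Proof.* By symmetry it suffices to treat the first factor of $G$. Pull back to the stack of trivializations of $\mathcal B$, compatible with its determinant, over $\mathscr Y_0\cup\mathscr Y_1$. This stack is the union of
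$$[\operatorname{Hom}(\mathbf C^2,\mathbf C^4)/\mathrm{SL}_2]\quad\text{and}\quad[\operatorname{Hom}(\mathbf C^4,\mathbf C^2)/\mathrm{SL}_2]$$
along the punctured affine cone $Q$ over the Grassmannian $\mathrm{Gr}(2,4)$. On $Q$, the bundles $\mathcal A$ and $\mathcal A'$ are the pullbacks of the tautological subbundle and quotient bundle.

On the first chart, $\mathcal E$ is an equivariant projective module $M$ over a polynomial ring $R$. The equivariant surjection $M\otimes_{\mathbf C}R\to M$ has an $R$-linear splitting. Averaging over $\mathrm{SU}(2)$ makes the splitting equivariant; the average is defined because the actions are locally finite. So on the first chart, $\mathcal E$ is the image of a projector $e$ on a direct sum of bundles $\operatorname{Sym}^a\mathcal A$. Likewise, on the second chart, it is a summand of a direct sum of bundles $\operatorname{Sym}^b\mathcal A'$. Over $Q$, the projector $e$ factors through this second sum.

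Suppose that $\mathrm{SL}_2$ acts nontrivially on $\mathcal E_o$. By Schur's lemma, some entry
$$\epsilon:\operatorname{Sym}^a\mathcal A\to\operatorname{Sym}^a\mathcal A$$
of $e$ with $a>0$ is a nonzero scalar at $o$. Since $Q$ is quasi-compact, $\epsilon|_Q$ factors through a finite sum of bundles $\operatorname{Sym}^b\mathcal A'$.

The $\mathbf G_m$-torsor $Q\to\mathrm{Gr}(2,4)$ grades the homomorphisms between these bundles. On $\epsilon$ this grading is half the polynomial degree, so the degree zero part of $\epsilon$ is the scalar $\epsilon(o)$. Taking degree zero parts, we find that on $\mathrm{Gr}(2,4)$ the bundle $\operatorname{Sym}^a\mathcal A$ is a summand of a finite sum of twists $(\operatorname{Sym}^b\mathcal A')(d)$.

Restrict to the plane $\mathbf P^2$ of subspaces contained in $\mathbf C^3\subset\mathbf C^4$. There $\mathcal A'=\mathcal O\oplus\mathcal O(1)$. So $\operatorname{Sym}^a\mathcal A$ is a summand of a sum of line bundles, and none of its twists has a nonzero $\mathrm H^1$. On the other hand, $\mathcal A=\ker(\mathcal O^3\to\mathcal O(1))$ on this plane, which gives an exact sequence
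$$0\to\operatorname{Sym}^a\mathcal A\to\operatorname{Sym}^a\mathbf C^3\otimes\mathcal O\to\operatorname{Sym}^{a-1}\mathbf C^3\otimes\mathcal O(1)\to0.$$
Hence $\mathrm H^1(\mathbf P^2,(\operatorname{Sym}^a\mathcal A)(-1))=\operatorname{Sym}^{a-1}\mathbf C^3\ne0$, a contradiction. ∎

**5.2.3** (Proof of Theorem 1.0.3(b)). A $1$-twisted vector bundle for $\alpha$ pulls back to a vector bundle on $\mathscr Y$ on which $(-1,-1)\in G$ acts by $-1$. By Lemma 5.2.2, its fiber at $o$ is zero. So $\alpha\notin\operatorname{LPBr}(X)$. ∎

### 5.3. A separated scheme which is not Lindelöf

Let $I$ be an uncountable set containing $0,1,2$, and let $P=\operatorname{Proj}\mathbf C[x_i:i\in I]$. Let $\Pi\subset P$ be the plane on which all coordinates other than $x_0,x_1,x_2$ vanish. The next lemma is a countable rank analogue of the splitting theorems of Barth–Van de Ven [BV] and Tyurin [Ty].

**Lemma 5.3.1.** *Let $\mathcal E$ be a vector bundle on $P$ that is free on each $D_+(x_i)$. Then $\mathcal E|_\Pi$ is a summand of a direct sum of line bundles.*

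*Proof.* The transition matrices among the charts $D_+(x_0)$, $D_+(x_1)$, $D_+(x_2)$ have countably many entries. So they do not involve some variable $x_l$ with $l\notin\{0,1,2\}$.

Let $\mathbf A^3\subset D_+(x_l)$ be the locus where all coordinates other than $x_0,x_1,x_2,x_l$ vanish, and let $\pi:\mathbf A^3\setminus0\to\Pi$ be the projection. Comparing transition matrices gives $\pi^*(\mathcal E|_\Pi)\simeq\mathcal E|_{\mathbf A^3\setminus0}$, which is free. Thus the graded $\mathbf C[x_0,x_1,x_2]$-module
$$\bigoplus_{n\in\mathbf Z}\Gamma(\Pi,\mathcal E|_\Pi(n))=\Gamma(\mathbf A^3\setminus0,\pi^*(\mathcal E|_\Pi))$$
is free as an ungraded module. Write it as a quotient of a graded free module. The degree zero part of any splitting is a graded splitting, and we conclude by passing to sheaves. ∎

**5.3.2** (Proof of Theorem 1.0.3(c)). Let $C\subset\Pi$ be a smooth conic, and let $\mathcal L$ be the line bundle of degree one on $C$. Let $X$ be obtained by gluing two copies $P$ and $P'$ of $P$ along $C$. It is separated, being the union of two separated closed subschemes. On its étale site we have an exact sequence
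$$1\to\mathbf G_{m,X}\to\mathbf G_{m,P}\times\mathbf G_{m,P'}\to\mathbf G_{m,C}\to1.$$
Let $\alpha\in\mathrm H^2_{\text{ét}}(X,\mathbf G_m)$ be the coboundary of $\mathcal L$. Since $\mathcal L^2=\mathcal O_P(1)|_C$, we have $2\alpha=0$. The corresponding gerbe has trivializations on $P$ and $P'$ that differ on $C$ by $\mathcal L$.

Suppose that $\alpha\in\operatorname{LPBr}(X)$. By Lemma 2.1.3 we get vector bundles $\mathcal E$ on $P$ and $\mathcal E'$ on $P'$, of positive rank and free on the standard charts, with $\mathcal E|_C\simeq\mathcal E'|_C\otimes\mathcal L^{\pm1}$. By Lemma 5.3.1, $\mathcal E|_C$ is a summand of a sum $\mathcal G$ of line bundles of even degree. It is also a summand of a sum $\mathcal G'$ of line bundles of odd degree.

The projector $e$ of $\mathcal G$ onto $\mathcal E|_C$ factors through $\mathcal G'$. Let $\mathcal G_{\ge a}$ be the sum of the summands of degree at least $a$. A nonzero map between line bundles whose degrees have different parity strictly raises the degree. So $e(\mathcal G_{\ge a})\subseteq\mathcal G_{\ge a+2}$ for every $a$. Since $e=e^r$ for all $r\ge1$, it follows that $e=0$. This contradicts $\mathcal E|_C\ne0$. ∎

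The scheme above is not locally Noetherian, and we do not know the answer to the following.

**Question 5.3.3.** Can the Lindelöf condition be removed from Theorem 1.0.1(i) when $X$ is locally of finite type over a field?
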